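\documentclass[12pt,centertags,oneside]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cali}[1]{\mathscr{#1}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ddc}{dd^c}
\renewcommand\P{\mathbb{P}}

\title{\bf A short proof of the loss of mass estimate\\ for non-pluripolar products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Vu bounds from below, in terms of Lelong numbers, the mass lost by the $m$-th non-pluripolar power of a closed positive $(1,1)$-current in a big nef class. We prove it using only classical results of Bedford--Taylor, Siu and Demailly. The main step is to compute the mass of one explicit bounded potential. The argument also lowers the exponent in the theorem from $2^m$ to $m$, which is optimal.
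\end{abstract}

\noindent
\textbf{\textit{Keywords:}} non-pluripolar product, Lelong number, big nef class, Chern--Levine--Nirenberg inequality.

\smallskip
\noindent
\textbf{\textit{Mathematics Subject Classification 2010:}} 32U15, 32Q15.

\section{Introduction}

Throughout, $(X,\omega)$ is a connected compact K\"ahler manifold, $n=\dim X$, and $\ddc=\frac{i}{\pi}\partial\bar\partial$. If $R$ is a closed positive $(k,k)$-current or the cohomology class of such a current, we write $\|R\|:=\int_X R\wedge\omega^{n-k}$. Consider a closed positive $(1,1)$-current $T$ whose class $\alpha=\{T\}$ is nef. Its non-pluripolar powers $\langle T^k\rangle$, defined in \cite{BT87,GZ07,BEGZ}, may have less mass than cohomology predicts. We denote the \emph{loss of mass in degree $k$} by
\begin{align}\label{eq-loss}
\Delta_k(T):=\|\alpha^k\|-\|\langle T^k\rangle\|, \qquad 1\le k\le n.
\end{align}
This is the number written $\|\alpha^k-\{\langle T^k\rangle\}\|$ in \cite{Vu-loss}.

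For an irreducible analytic set $V\subset X$, let $\nu(T,V):=\inf_{x\in V}\nu(T,x)$ be the generic Lelong number of $T$ along $V$, and let $\vol(V):=\int_V\omega^{\dim V}$. Call $V$ \emph{maximal for $T$} if $\nu(T,V)>0$ and no strictly larger irreducible analytic set has this property. That positive Lelong numbers force a loss of mass was shown in \cite{GZ07,DDL,Vu-lelong}. The quantitative statement below, with $p=2^m$, is \cite[Theorem 1.1]{Vu-loss}. Our purpose is to give it a short proof.

\begin{theorem}\label{th-main}
Let $\cali{N}_0$ be a compact set of big nef $(1,1)$-classes on $X$ and let $1\le m\le n$. There is a constant $C>0$, depending only on $X,\omega,m$ and $\cali{N}_0$, with the following property. If $T$ is a closed positive current in a class $\alpha\in\cali{N}_0$, and $\cali{V}$ is the family of maximal sets for $T$ of dimension at least $n-m$, then
\begin{align}\label{ine-main}
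\big\|\alpha^m-\{\langle T^m\rangle\}\big\|\ \ge\ C\bigg(\sum_{V\in\cali{V}}\nu(T,V)^{n-\dim V}\vol(V)\bigg)^{p}
\end{align}
for $p=2^m$, and also for $p=m$.
\end{theorem}

The question of an optimal lower bound was raised in \cite{Vu-loss}, and the proof settles it as far as exponents are concerned. Theorem \ref{th-precise} shows that the sets of codimension $k$ contribute with exponent $m-k+1$ and an explicit constant. By Example \ref{ex-sharp}, none of these exponents can be lowered.

The proof in \cite{Vu-loss} has two parts. K\"ahler classes are treated with the density currents of Dinh--Sibony \cite{DS} and the relative non-pluripolar products of \cite{Vu-relative}. Big nef classes are then reached through a reversed Alexandrov--Fenchel inequality, a double induction and a resolution of singularities. Su and Vu \cite{SV} later refined the first part, again by means of density currents. Their Corollary 1.2 bounds the contribution of the sets of codimension $k$ by $\Delta_k(T)$. For (\ref{ine-main}) one must still pass from degree $k$ to degree $m$, and in a big nef class $\Delta_k(T)$ need not be bounded by a constant times $\Delta_m(T)$. In degree $n$, Xia \cite{Xia} used b-divisors and Okounkov bodies to obtain, in any big class, a bound with exponent $n$. It concerns a single prime divisor over $X$, on which its constant depends. Also in degree $n$, related comparisons of mass differences can be found in \cite{DV} and \cite[Section 5]{NV}.

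Our main step is Proposition \ref{pro-compare}. It passes from degree $k$ to degree $m$, and at the same time from a less singular current to $T$. We prove it by applying Stokes' theorem to the bounded function
$$\max\Big\{u,\ -s,\ \tfrac12\max\{\psi,-s\}+t\rho-\tfrac s4\Big\},$$
where $u$, $\psi$ and $\rho$ are potentials of $T$, of the less singular current, and of a K\"ahler current. We then take for $\psi$ a Demailly approximation of $u$, for which classical intersection theory suffices. None of the tools in the previous paragraph is used, nor is the monotonicity theorem for non-pluripolar products.

Two ideas are borrowed. A maximum of this kind, without the term $t\rho$, appears in the proof of monotonicity by Dang--Do--Pham \cite[Proposition 3.1]{DDP}, who follow \cite{ACCP}; see also \cite{Lu}. What we add is the term $t\rho$, which trades degree for a power of $t$ at the price of an error linear in $t$. The scheme of regularizing and then intersecting comes from Demailly's self-intersection inequalities \cite[Section 7]{De92}, and it is also used in \cite{Vu-loss,SV}.

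Section \ref{sec-lelong} collects the classical facts we need and treats currents whose poles lie in an analytic set. Section \ref{sec-compare} contains the main step. Theorem \ref{th-main} and the optimality of the exponents are established in Section \ref{sec-proof}.

\section{Lelong numbers of self-intersections}\label{sec-lelong}

We begin with the basic properties of non-pluripolar products; see \cite{BT82,BT87} and \cite[Section 1]{BEGZ}. For a closed smooth real $(1,1)$-form $\theta$ and a $\theta$-psh function $u$, put $\theta_u:=\theta+\ddc u$. The current $\theta_\psi$ is \emph{less singular} than $\theta_u$ if $u\le\psi+O(1)$.

\begin{itemize}
\item[(P1)] The non-pluripolar product of closed positive $(1,1)$-currents on $X$ is a closed positive current with no mass on pluripolar sets. It is symmetric and multilinear. On open sets where the potentials are locally bounded it is the Bedford--Taylor product, and in that case we drop the brackets.

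\item[(P2)] If two $\theta$-psh functions $u,v$ agree on $O=\{f>g\}$, where $f$ and $g$ are quasi-psh, then $\mathbf{1}_O\langle\theta_u^k\rangle=\mathbf{1}_O\langle\theta_v^k\rangle$.

\item[(P3)] Stokes' theorem and integration by parts hold for bounded potentials. In particular, the mass of a product of currents with bounded potentials depends only on their classes.
\end{itemize}

Suppose that $\theta$ is a K\"ahler form, with class $\alpha$. For a $\theta$-psh function $\psi$ and $s>0$, the function $\psi_s:=\max\{\psi,-s\}$ is bounded and $\theta$-psh. The current $\theta_{\psi_s}^k$ has mass $\|\alpha^k\|$ by (P3), and it agrees with $\langle\theta_\psi^k\rangle$ on $\{\psi>-s\}$ by (P2). Therefore
\begin{align}\label{eq-truncation}
\int_{\{\psi\le -s\}}\theta_{\psi_s}^k\wedge\omega^{n-k}\ \text{ decreases to }\ \Delta_k(\theta_\psi)\ \text{ as } s\to\infty.
\end{align}
In particular, $0\le\Delta_k(\theta_\psi)\le\|\alpha^k\|$.

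We use two classical theorems on Lelong numbers.

\begin{theorem}\label{th-classical}
Let $U\subset X$ be open and let $\theta,\psi$ be as above.

$(i)$ {\rm (Demailly \cite[Chapter III, \S 4 and Corollary 7.9]{De-book})} If $\psi|_U$ is locally bounded outside an analytic subset of $U$ of codimension at least $k$, then $\theta_{\psi_s}^k$ converges weakly on $U$, as $s\to\infty$, to a closed positive current $R$, and $\nu(R,x)\ge\nu(\theta_\psi,x)^k$ for all $x\in U$.

$(ii)$ {\rm (Siu \cite{Siu}, see \cite[Chapter III, \S 8]{De-book})} If $R$ is a closed positive $(k,k)$-current on $U$ and $V_1,\ldots,V_r$ are distinct irreducible analytic subsets of $U$ of codimension $k$, then $R\ge\sum_i\nu(R,V_i)[V_i]$.
\end{theorem}

\begin{theorem}\label{th-approx} {\rm (Demailly \cite[Proposition 3.7]{De92})}
Let $T$ be a closed positive $(1,1)$-current on $X$. There are positive numbers $\epsilon_j\to0$ and closed positive currents $S_j$ in the class of $T+\epsilon_j\omega$ such that

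$(i)$ $S_j$ is less singular than $T+\epsilon_j\omega$;

$(ii)$ the local potentials of $S_j$ have the form $c_j\log(|f_1|+\cdots+|f_r|)+O(1)$, with $c_j>0$ and $f_1,\ldots,f_r$ holomorphic;

$(iii)$ $\nu(S_j,\cdot)$ converges to $\nu(T,\cdot)$ uniformly on $X$.
\end{theorem}

The first of these gives the estimate we want when the degree equals the codimension and the poles lie in an analytic set.

\begin{lemma}\label{le-analytic}
Let $S$ be a closed positive current in a K\"ahler class $\alpha$, with potentials locally bounded outside a proper analytic subset $Z$ of $X$. Then, for $1\le k\le n$,
$$\Delta_k(S)\ge\sum_V\nu(S,V)^k\vol(V),$$
where $V$ runs over the irreducible components of $Z$ of codimension $k$.
\end{lemma}

\begin{proof}
Write $S=\theta_\psi$ with $\theta$ K\"ahler. Let $U$ be the complement in $X$ of the components of $Z$ of codimension less than $k$, and let $R$ be the current on $U$ given by Theorem \ref{th-classical}$(i)$. It is a weak limit of positive currents of mass at most $\|\alpha^k\|$, and it equals $\langle S^k\rangle$ on $U\setminus Z=X\setminus Z$. For each $V$ in the sum, $V\setminus U$ is a proper analytic subset of $V$, so $V\cap U$ is irreducible and has volume $\vol(V)$. Both parts of Theorem \ref{th-classical} now give
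$$\|\alpha^k\|\ \ge\ \int_{U\setminus Z}R\wedge\omega^{n-k}+\int_{U\cap Z}R\wedge\omega^{n-k}\ \ge\ \|\langle S^k\rangle\|+\sum_V\nu(S,V)^k\vol(V),$$
as required.
\end{proof}

\section{Comparison of losses of mass}\label{sec-compare}

We need the Chern--Levine--Nirenberg inequality in its standard global form (cf.\ \cite{GZ05}). We include the proof because the coefficient of $s$ matters.

\begin{lemma}\label{le-CLN}
Let $\theta$ be a K\"ahler form with class $\alpha$. Let $\rho$ and $w$ be $\theta$-psh functions with $\rho\le0$ and $-s\le w\le0$. Then, for $1\le k\le n$,
$$\int_X(-\rho)\,\theta_w^k\wedge\omega^{n-k}\le\int_X(-\rho)\,\theta^k\wedge\omega^{n-k}+ks\|\alpha^k\|.$$
\end{lemma}

\begin{proof}
By truncation and monotone convergence, we may assume that $\rho$ is bounded. For $0\le i\le k-1$, put $R_i:=\theta_w^i\wedge\theta^{k-1-i}\wedge\omega^{n-k}$. By (P3),
$$\int_X(-\rho)(\theta_w-\theta)\wedge R_i=\int_X(-w)(\theta_\rho-\theta)\wedge R_i\le s\int_X\theta_\rho\wedge R_i=s\|\alpha^k\|.$$
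Summing over $i$ gives the lemma.
\end{proof}

Here is the main step. The class is assumed K\"ahler, but the constant stays positive when it tends to a big nef class.

\begin{proposition}\label{pro-compare}
Let $1\le k\le m\le n$. Let $\alpha$ be a K\"ahler class, and let $\delta,M>0$ be such that $\alpha-\delta\{\omega\}$ is pseudoeffective and $\|\alpha^k\|\le M$. If $T$ and $S$ are closed positive currents in $\alpha$ and $S$ is less singular than $T$, then
\begin{align}\label{ine-compare}
\Delta_m(T)\ \ge\ C_k\,\Delta_k(S)^{m-k+1},\qquad\text{where}\quad C_k:=\frac1{2^{k+1}}\Big(\frac{\delta}{8kM}\Big)^{m-k}.
\end{align}
\end{proposition}

\begin{proof}
Since $\Delta_m(T)\ge0$, we may assume $\Delta_k(S)>0$. Fix a K\"ahler form $\theta\in\alpha$ and write $T=\theta_u$, $S=\theta_\psi$ with $u\le\psi\le0$. Choose a $\theta$-psh function $\rho\le0$ with $\theta_\rho\ge\delta\omega$. For $0<t\le 1/2$ and $s>0$, put
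$$v:=\tfrac12\psi_s+t\rho-\tfrac s4,\qquad \varphi:=\max\{u,-s,v\},\qquad \mu_s:=\theta_{\psi_s}^k\wedge\omega^{n-k}.$$
We have
$$\theta_v=\tfrac12\theta_{\psi_s}+t\theta_\rho+(\tfrac12-t)\theta\ \ge\ \tfrac12\theta_{\psi_s}+t\delta\omega.$$
Thus $\varphi$ is a bounded $\theta$-psh function. Expanding $\langle\theta_v^m\rangle$ by (P1) and keeping one term, we get
\begin{align}\label{ine-degree}
\langle\theta_v^m\rangle\wedge\omega^{n-m}\ge2^{-k}(t\delta)^{m-k}\mu_s.
\end{align}

Consider the sets
$$A_s:=\{u>-s/4\},\qquad B_s:=\{\psi\le-s\}\cap\{t\rho>-s/4\},$$
which are disjoint because $u\le\psi$. On $A_s$ we have $\varphi=u$, since $v\le-s/4$ everywhere. On $B_s$ we have $v>-s\ge u$, so $B_s$ lies in the set $\{v>\max\{u,-s\}\}$, where $\varphi=v$. By (P2), the current $\theta_\varphi^m$ equals $\langle T^m\rangle$ on $A_s$ and $\langle\theta_v^m\rangle$ on $B_s$. Hence (P3) and (\ref{ine-degree}) give
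\begin{align}\label{ine-split}
\|\alpha^m\|=\int_X\theta_\varphi^m\wedge\omega^{n-m}\ \ge\ \int_{A_s}\langle T^m\rangle\wedge\omega^{n-m}+2^{-k}(t\delta)^{m-k}\mu_s(B_s).
\end{align}
By (\ref{eq-truncation}), Chebyshev's inequality and Lemma \ref{le-CLN},
$$\mu_s(B_s)\ \ge\ \Delta_k(S)-\frac{4t}{s}\int_X(-\rho)\,d\mu_s\ \ge\ \Delta_k(S)-4kMt-\frac{4t}{s}\int_X(-\rho)\,\theta^k\wedge\omega^{n-k}.$$
The last integral is finite and independent of $s$. As $s\to\infty$, the sets $A_s$ increase to $\{u>-\infty\}$, which carries all the mass of $\langle T^m\rangle$. So (\ref{ine-split}) yields
$$\Delta_m(T)\ge2^{-k}(t\delta)^{m-k}\big(\Delta_k(S)-4kMt\big).$$
Taking $t=\Delta_k(S)/(8kM)$, which is at most $1/8$, we obtain (\ref{ine-compare}).
\end{proof}

\section{Proof of Theorem \ref{th-main}}\label{sec-proof}

We treat one codimension at a time. For $1\le k\le n$, let $\cali{V}_k$ be the family of maximal sets for $T$ of codimension $k$, and put
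$$L_k(T):=\sum_{V\in\cali{V}_k}\nu(T,V)^k\vol(V).$$

\begin{theorem}\label{th-precise}
Let $1\le k\le m\le n$. Let $\alpha$ be a nef class, and let $\delta,M>0$ be such that $\alpha-\delta\{\omega\}$ is pseudoeffective and $\|\alpha^k\|<M$. Then every closed positive current $T$ in $\alpha$ satisfies $L_k(T)\le M$ and
\begin{align}\label{ine-precise}
\Delta_m(T)\ge C_k\,L_k(T)^{m-k+1},
\end{align}
with $C_k$ as in {\rm (\ref{ine-compare})}.
\end{theorem}

\begin{proof}
Take $\epsilon_j$ and $S_j$ from Theorem \ref{th-approx}, and let $Z_j$ be the analytic set of poles of $S_j$. The class $\alpha_j:=\alpha+\epsilon_j\{\omega\}$ is K\"ahler, $\alpha_j-\delta\{\omega\}$ is pseudoeffective, and $\|\alpha_j^k\|\le M$ for large $j$.

Fix a finite subfamily $\cali{F}\subset\cali{V}_k$. For large $j$, each $V\in\cali{F}$ has $\nu(S_j,V)>0$, and so lies in an irreducible component $W$ of $Z_j$. By $(i)$ and $(ii)$ of Theorem \ref{th-approx}, we have $\nu(T,W)\ge\nu(S_j,W)\ge c_j>0$. As $V$ is maximal, $V=W$. Lemma \ref{le-analytic} therefore gives
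$$\ell_j:=\sum_{V\in\cali{F}}\nu(S_j,V)^k\vol(V)\ \le\ \Delta_k(S_j)\ \le\ M.$$
By (P1) we have $\langle T^m\rangle\le\langle(T+\epsilon_j\omega)^m\rangle$. Applying Proposition \ref{pro-compare} to $T+\epsilon_j\omega$ and $S_j$, we get
$$\|\alpha_j^m\|-\|\langle T^m\rangle\|\ \ge\ \Delta_m(T+\epsilon_j\omega)\ \ge\ C_k\,\ell_j^{\,m-k+1}.$$
As $j\to\infty$, the left-hand side tends to $\Delta_m(T)$ and $\ell_j$ tends to $\sum_{V\in\cali{F}}\nu(T,V)^k\vol(V)$. Both assertions follow on taking the supremum over $\cali{F}$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th-main}]
The big cone is open and $\cali{N}_0$ is compact. Hence one pair $\delta,M$ satisfies the hypotheses of Theorem \ref{th-precise} for all $\alpha\in\cali{N}_0$ and all $1\le k\le m$. The sum in (\ref{ine-main}) is $L:=L_1(T)+\cdots+L_m(T)$. Choose $k$ with $L_k(T)\ge L/m$. Since $L_k(T)/M\le1$, for every $p\ge m$ we have
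$$\Delta_m(T)\ \ge\ C_kM^{m-k+1}\Big(\frac{L_k(T)}{M}\Big)^{m-k+1}\ \ge\ \Big(\min_{1\le i\le m}C_iM^{m-i+1}\Big)\Big(\frac{L}{mM}\Big)^{p}.$$
The cases $p=m$ and $p=2^m$ give (\ref{ine-main}).
\end{proof}

The rest of this section is not needed for Theorem \ref{th-main}.

\begin{remark}
Suppose that $\alpha$ contains a K\"ahler form $\theta\ge\delta\omega$. Then we can take $\rho=0$ and $t=1/2$ in (\ref{ine-split}), so that $B_s=\{\psi\le-s\}$ and $\Delta_m(T)\ge2^{-m}\delta^{m-k}\Delta_k(S)$. With this in place of (\ref{ine-compare}), the proof of Theorem \ref{th-precise} gives $\Delta_m(T)\ge2^{-m}\delta^{m-k}L_k(T)$. This recovers the linear estimate for K\"ahler classes in \cite[Theorem 4.1]{Vu-loss}.
\end{remark}

\begin{example}\label{ex-sharp}
We show that the exponent in (\ref{ine-precise}) is optimal for all $1\le k\le m\le n$. Let $z=(z_0,\ldots,z_n)$ be homogeneous coordinates on $\P^n$ and put $z'':=(z_k,\ldots,z_n)$. Let $\pi:X\to\P^n$ be the blowup along $\Lambda:=\{z''=0\}$, and let $\omega$ be any K\"ahler form on $X$. The pull-back $\alpha$ of the hyperplane class is big and nef. For an integer $N\ge1$, let $T_N\in\alpha$ be the pull-back of the current on $\P^n$ with homogeneous potential
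$$\frac1{2N}\log\Big(|z''|^2|z|^{2N-2}+\sum_{i=1}^{k-1}|z_i^N-z_0^N|^2\Big).$$
This potential has $N^{k-1}$ poles $q$, all on $\Lambda$, and near each of them it is $N^{-1}\log\operatorname{dist}(\cdot,q)+O(1)$. So the poles of $T_N$ are the fibers $F_q:=\pi^{-1}(q)$, which are disjoint submanifolds of codimension $k$, and near $F_q$ the potentials of $T_N$ are $N^{-1}\log\operatorname{dist}(\cdot,F_q)+O(1)$.

Let $\sigma$ be the blowup of $X$ along these fibers and put $G_q:=\sigma^{-1}(F_q)$. The numbers
$$a:=\vol(F_q),\qquad b:=\int_{G_q}(-\{G_q\})^{m-1}\wedge\sigma^*\omega^{n-m}$$
depend neither on $q$ nor on $N$. Indeed, the stabilizer of $\Lambda$ in $\operatorname{Aut}(\P^n)$ acts transitively on $\Lambda$ and, being connected, trivially on the cohomology of $X$. The current $\sigma^*T_N-N^{-1}\sum_q[G_q]$ is positive and has bounded potentials, so
$$\|\langle T_N^m\rangle\|=\int\Big(\sigma^*\alpha-\frac1N\sum_q\{G_q\}\Big)^m\wedge\sigma^*\omega^{n-m}.$$
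The divisors $G_q$ are disjoint and $\sigma^*\alpha\wedge\{G_q\}=0$. We conclude that
$$\Delta_m(T_N)=b\,N^{-(m-k+1)},\qquad L_k(T_N)=N^{k-1}N^{-k}a=a/N.$$
Letting $N\to\infty$ shows that (\ref{ine-precise}) fails for every smaller exponent, whatever the positive constant. The case $k=1$ shows that (\ref{ine-main}) fails in general for $p<m$.
\end{example}

\begin{thebibliography}{99}

\bibitem{ACCP} P.~{\AA}hag, U.~Cegrell, R.~Czy\.z and H.~H.~Pham, \emph{Monge--Amp\`ere measures on pluripolar sets}, J. Math. Pures Appl. 92 (2009), 613--627.

\bibitem{BT82} E.~Bedford and B.~A.~Taylor, \emph{A new capacity for plurisubharmonic functions}, Acta Math. 149 (1982), 1--40.

\bibitem{BT87} E.~Bedford and B.~A.~Taylor, \emph{Fine topology, \v{S}ilov boundary, and $(dd^c)^n$}, J. Funct. Anal. 72 (1987), 225--251.

\bibitem{BEGZ} S.~Boucksom, P.~Eyssidieux, V.~Guedj and A.~Zeriahi, \emph{Monge--Amp\`ere equations in big cohomology classes}, Acta Math. 205 (2010), 199--262.

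\bibitem{DDP} Q.-T.~Dang, H.-S.~Do and H.~H.~Pham, \emph{Singularities vs non-pluripolar Monge--Amp\`ere masses}, Math. Z. 311 (2025), Paper No. 47; arXiv:2503.07534.

\bibitem{DDL} T.~Darvas, E.~Di~Nezza and C.~H.~Lu, \emph{On the singularity type of full mass currents in big cohomology classes}, Compos. Math. 154 (2018), 380--409.

\bibitem{De92} J.-P.~Demailly, \emph{Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. 1 (1992), 361--409.

\bibitem{De-book} J.-P.~Demailly, \emph{Complex analytic and differential geometry}, online book, Institut Fourier, 2012.

\bibitem{DS} T.-C.~Dinh and N.~Sibony, \emph{Density of positive closed currents, a theory of non-generic intersections}, J. Algebraic Geom. 27 (2018), 497--551.

\bibitem{DV} H.-S.~Do and D.-V.~Vu, \emph{Quantitative stability for the complex Monge--Amp\`ere equations}, arXiv:2209.00248.

\bibitem{GZ05} V.~Guedj and A.~Zeriahi, \emph{Intrinsic capacities on compact K\"ahler manifolds}, J. Geom. Anal. 15 (2005), 607--639.

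\bibitem{GZ07} V.~Guedj and A.~Zeriahi, \emph{The weighted Monge--Amp\`ere energy of quasiplurisubharmonic functions}, J. Funct. Anal. 250 (2007), 442--482.

\bibitem{Lu} C.~H.~Lu, \emph{Comparison of Monge--Amp\`ere capacities}, Ann. Polon. Math. 126 (2021), 31--53.

\bibitem{NV} D.-B.~Nguyen and D.-V.~Vu, \emph{Uniform diameter estimates for K\"ahler metrics in big cohomology classes}, arXiv:2410.18532.

\bibitem{Siu} Y.-T.~Siu, \emph{Analyticity of sets associated to Lelong numbers and the extension of closed positive currents}, Invent. Math. 27 (1974), 53--156.

\bibitem{SV} S.~Su and D.-V.~Vu, \emph{Volumes of components of Lelong upper level sets II}, arXiv:2404.14058.

\bibitem{Vu-relative} D.-V.~Vu, \emph{Relative non-pluripolar product of currents}, Ann. Global Anal. Geom. 60 (2021), 269--311.

\bibitem{Vu-lelong} D.-V.~Vu, \emph{Lelong numbers of currents of full mass intersection}, arXiv:2008.09219.

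\bibitem{Vu-loss} D.-V.~Vu, \emph{Loss of mass of non-pluripolar products}, arXiv:2101.05483.

\bibitem{Xia} M.~Xia, \emph{Transcendental b-divisors II -- Monotonicity theorem}, arXiv:2603.14362.

\end{thebibliography}

\end{document}
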